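# Tipping probabilities and lifetime laws for transient chaos in a Duffing oscillator with drifting delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chaotic oscillator whose delay drifts through a crisis abandons chaos at a seemingly random time and in a seemingly random direction. For the delayed Duffing oscillator, this process has been described only by numerical fits. Here we prove a limit theorem for the joint distribution of the tipping time and the destination, working with the infinite-dimensional equation at weak feedback. The crisis splits into six nearby thresholds, and their competition makes the outcome depend on the drift rate $\varepsilon$. Well above an explicit crossover rate, half of the trajectories fall into the wells, the lifetimes follow a Weibull law of shape $3/2$, and the tipping is postponed by an amount proportional to $\varepsilon^{2/3}$. Well below it, the probability of reaching the wells decays as $\exp(-\mathrm{const}/\varepsilon)$. A gamma law then appears, with shape $3/2$, but only for this rare destination.

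## 1. Introduction

The parameters of a real system change as its components age and its environment evolves. When one of them crosses a bifurcation of the frozen-in system, the old regime usually persists for a while before the system tips [1, 2]. For equilibria, this postponement can be calculated from the linearized equations [1, 3].

Chaotic attractors require a statistical description. Ensemble studies of maps and flows have found roughly normal distributions of the tipping parameter [4, 5]. Survival under drift has been related to the escape rates of the frozen-in system [6], and more recent work treats crises under chaotic or fluctuating forcing [7, 8]. For a map with a quadratic extremum, the escape rate grows as the square root of the distance past the crisis [9]. Integrating this rate along a ramp suggests an exponent $2/3$. That argument presupposes a one-dimensional map and an ensemble that stays in equilibrium with it.

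Cantisán, Seoane and Sanjuán [10] brought the problem to time-delayed systems by ramping the delay of an undamped double-well Duffing oscillator. Their trajectories tip either to an outer cycle or into a well, and the wells are reached less often when the drift is slower. They fitted gamma distributions to the tipping delays, and power laws with exponents $4/7$ and $4/15$ to the medians. Rigorous results on this equation concern its large periodic orbits at fixed delay [11]. We know of no derivation of its tipping statistics.

Here we derive these statistics for weak feedback and for ramps that start near the crisis. We use pulse-interaction ideas [12, 13], which are related to the interval maps of spiking oscillators with delay [14]. The statistical part adapts bounded-variation methods for maps with small holes [15–17] to families of curves in phase space, in the spirit of [18].

Section 2 introduces the oscillator and a limiting map. Section 3 derives that map, with its first correction, in the presence of drift. The main theorem and the tipping probabilities are in section 4. Section 5 gives the scaling laws, section 6 the lifetimes, and section 7 our conclusions.

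## 2. Delayed Duffing oscillator with weak feedback

Consider $\ddot x+\alpha x+\beta x^3+\gamma x(t-\tau)=0$ with $\alpha,\gamma<0<\beta$, the signs used in [10]. Measuring $x$ in units of $\sqrt{2|\alpha|/\beta}$ and time in units of $|\alpha|^{-1/2}$ gives

$$\ddot x=x-2x^3+\mu x(t-\tau),\qquad \mu=\gamma/\alpha>0. \tag{1}$$

The energy $E=(\dot x^2-x^2+x^4)/2$ obeys $\dot E=\mu\dot x\,x(t-\tau)$. For $\mu=0$, the level $E=0$ is a figure eight traced by $\pm p(t)$, where $p=\operatorname{sech}$.

A solution near this level is a train of pulses $p_k(t)=\pm p(t-t_k)$, where the $t_k$ are its turning points near $x=\pm1$. We call $[t_k,t_{k+1}]$ the $k$th *arc* and define

$$T_k=t_{k+1}-t_k,\qquad Y_k=\pm e^{\tau-T_k}. \tag{2}$$

The plus sign is taken when the two pulses lie in opposite wells. If no further pulse occurs, we set $p_{k+1}=0$ and $Y_k=0$.

We will show that, to leading order, $Y_{k+1}=F_K(Y_k)$, where

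$$F_K(y)=y-K\varphi(y),\qquad K=\frac{\mu e^\tau}{4},\qquad \varphi(y)=\operatorname{sgn}(y)\,\chi'(\ln|y|),\qquad \chi(u)=\frac{u}{\sinh u}. \tag{3}$$

This odd map fixes $0$ and $\pm1$. Since $\varphi>0$ on $(0,1)$ and $\varphi<0$ on $(1,\infty)$, points outside $[-1,1]$ move away from that interval. The interval itself is invariant up to a boundary crisis at

$$K_c=\min_{0<y<1}\frac{1+y}{\varphi(y)}\approx3.80,\qquad\text{that is,}\qquad \tau_c=\ln\frac{4K_c}{\mu}. \tag{4}$$

We write $F=F_{K_c}$ and $\Lambda=F'(1)=1+K_c/3$.

**Lemma 1.** *We have $2<K_c<3.81$. In $[-1,1]$ the map $F$ has exactly two critical points $\pm c$, with $0<c<1/6$, $F''(c)>0$ and $F(\pm c)=\mp1$. The function*

$$g(y)=\frac{\sqrt{1-F(y)^2}}{|F'(y)|\sqrt{1-y^2}}$$

*extends continuously to $[-1,1]$, has bounded variation, and has maximum $\vartheta<1$.*

*Proof.* We use the Fourier integral $\chi(u)=\frac\pi4\int_{\mathbb R}\cos(ku)\operatorname{sech}^2(\pi k/2)\,dk$. It gives $|\chi'|\le(2\ln2)/\pi<1/2$, so $K_c>2$. Inserting $\varphi(1/6)=12(37\ln6-35)/1225$ in (4) gives $K_c<3.81$. For $y=e^{-u}$,

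$$F'=1-\frac{K_c\chi''(u)}y,\qquad F''=\frac{K_c(\chi''+\chi''')(u)}{y^2},\qquad \chi''=\frac{u(1+\cosh^2u)-\sinh2u}{\sinh^3u}.$$

First let $u\le4/3$. The Fourier integral and the inequality $\sin v\ge v-v^3/6$ for $v\geq0$ give $\chi'''\ge7u/15-31u^3/126\ge0$. Thus $-\chi''$ increases with $y$. At $y=e^{-4/3},1/2,3/4$ it exceeds $0.06,0.23,0.31$ respectively, and at $y=1$ it equals $1/3$.

Hence $F'\ge1.24$ on $[e^{-4/3},1/2]$ and $F'\ge1.6$ on $[1/2,3/4]$. On both intervals $F'^2(1-y^2)>1$, so $g<1$. On $[3/4,1]$ we have $1+0.31K_c\le F'\le1+4K_c/9$. Since $F(y)\le y$, it follows there that $g^2\le(1+4K_c/9)/(1+0.31K_c)^2<1$.

Now let $u\ge4/3$. From $\chi=2u\sum_{n\text{ odd}}e^{-nu}$ we get

$$\chi''+\chi'''=2y\sum_{n\text{ odd}}\big[3n^2-2n-n^2(n-1)u\big]e^{-(n-1)u}.$$

The first term of the sum is $1$, and the second is at least $-9e^{-10/3}>-0.33$. The remaining terms increase with $u$, and their sum at $u=4/3$ exceeds $-0.44$. Therefore $F''>0.46K_c/y>3$.

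Since $F'\sim-2K_c\ln(1/y)$ as $y\to0$, there is exactly one positive critical point $c$, and $F(c)=-1$ by (4). Integrating from $c$ gives $F'^2\ge6(1+F)\ge3(1-F^2)$, so $g^2<1/2$ in this range. Also, $\chi''(\ln6)<0.034$ gives $F'(1/6)>0$, so $c<1/6$.

Finally, the singularities of $g$ at $c$ and $1$ are removable. Near zero, $g\to0$ and $|g'|\le C/(|y|\ln^2|y|)$, which is integrable. ∎

In the variable $\arcsin y$, the map therefore has three full expanding branches, with inverse slope $g$. Its transfer operator is $\mathcal Lu(y)=\sum_{F(z)=y}g(z)u(z)$.

Rychlik's theorem [15] applies when the inverse slope has bounded variation and supremum below one. It says that $\mathcal L$ is quasi-compact on functions of bounded variation, and that its peripheral spectrum comes from finitely many cyclically permuted mixing components. Each component contains an interval, and here every interval eventually covers $[-1,1]$. So there is a single component. Thus $F$ has a unique invariant probability density $h$, and for some $\theta_0<1$,

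$$\sup_y\Big|\mathcal L^lu(y)-\sqrt{1-y^2}\,h(y)\int_{-1}^1\frac{u(z)\,dz}{\sqrt{1-z^2}}\Big|\le C\theta_0^{\,l}\,(\operatorname{Var}u+\sup|u|). \tag{5}$$

This holds pointwise, because regularizing $u$ at its jumps changes $\mathcal L^lu$ by at most $\vartheta^l\operatorname{Var}u$. The density $h$ is even by uniqueness, and continuous on $(-1,1)$ by (5) with $u=1$. The covering property makes it positive away from zero.

## 3. Drifting delay and the pulse map

We now let the delay grow, and evaluate $\tau$ in (2) at $t_{k+1}$. The relevant scales are

$$\delta=\varepsilon\tau_c,\qquad N=\delta^{-1/3},\qquad D=\delta^{2/3}=N^{-2},\qquad \nu=\tau_ce^{-\tau_c}.$$

Here $\delta$ is the drift per pulse. It will turn out that $N$ measures the number of pulses in the transient, and $D$ the spread of tipping delays. For a fixed real $s_0$, the ramp is

$$\tau(t)=\min\{\tau_0+\varepsilon t,\ \tau_c+1\},\qquad \tau_0=\tau_c+s_0D. \tag{6}$$

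We let $\mu\to0$ with

$$\varepsilon\le\tau_c^{-10},\qquad \frac\nu D=\Big(\frac{\varepsilon_*}{\varepsilon}\Big)^{2/3}\to\rho\in[0,\infty),\qquad \varepsilon_*=\tau_c^{1/2}e^{-3\tau_c/2}. \tag{7}$$

The admissible rates thus run from the order of $\mu^{3/2}|\ln\mu|^{1/2}$ up to the order of $|\ln\mu|^{-10}$. For small $\mu$, (7) implies $\tau_c^3\le N\le e^{\tau_c/2}$ and $\mu+\delta=O(D/\tau_c)$.

The ensemble consists of histories close to one pulse:

$$x(t)=\pm\big[p(t)+\mu\psi(t,\xi)\big]\quad(-\tau_0\le t\le0),\qquad \dot x(0)=0,\qquad \psi(0,\xi)=2\xi/K_c. \tag{8}$$

The profile $\psi$ is otherwise arbitrary, provided $\psi$ and $\partial_\xi\psi$ are continuous and bounded uniformly in $\mu$. The variable $\xi$ has any fixed probability density on $(-1,1)$, and the sign is an independent fair coin. We set $t_0=0$ and $Y_{-1}=0$.

**Lemma 2.** *Fix $M$ and let $\mu$ be small. Every time at which $|E|\le M\mu$ belongs to an arc. On this arc $Y_k=O(1)$ and*

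$$x=p_k+p_{k+1}+w,\qquad |w|+|\dot w|=O(\mu),\qquad |E-8e^{-\tau}Y_k|\le C_1\mu, \tag{9}$$

*with $C_1$ independent of $M$. Moreover,*

$$Y_{k+1}=F_K(Y_k)+\tau e^{-\tau}\Big[12(Y_{k+1}^2-Y_k^2)+2K(Y_kY_{k-1}-1)\Big]+O(\mu+\delta). \tag{10}$$

*In both formulas, $\tau$ and $K$ are evaluated at $t_{k+1}$.*

*Proof.* Write $x_\tau=x(t-\tau(t))$. We have $|\dot x|\le C(1+E)^{1/2}$ and $|x|\le C(1+E)^{1/4}$. So $|\dot E|\le C\mu(1+E)$ as long as $1+E$ has varied by less than a factor two over the preceding delay interval. Since $\mu\tau_c\to0$, this condition persists for all time. Consequently, within $10\tau_c$ of a time when $E=O(\mu)$, the solution is near the figure eight and $|x_\tau|\le2$.

There the motion alternates between pulses and stretches $[t',t'']$ on which $|x|\le1/4$. On such a stretch, the maximum principle and interpolation give

$$|x|+|\dot x|\le C\big(e^{-(t-t')/2}+e^{-(t''-t)/2}+\mu\big).$$

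Thus $\int|\dot x|\,dt$ is bounded within $2\tau_c$ of the ends, and $E=O(\mu^2)$ on the rest. The description therefore continues across a stretch of any length, and $E$ varies on an arc by at most an absolute multiple of $\mu$. In particular, what follows also applies to any fixed number of neighbouring arcs.

At bounded distance from $t_k$, Gronwall's inequality gives $x-p_k=O(\mu)$. Hence $T=T_k\to\infty$ as $\mu\to0$. With $U=p_k+p_{k+1}$,

$$\ddot w=[1-2(x^2+xU+U^2)]w+\mu x_\tau-6p_kp_{k+1}U.$$

The bracket exceeds $1/2$ on $[t_k+3,t_{k+1}-3]$, and $|p_kp_{k+1}|\le4e^{-T}$. The maximum principle and interpolation yield $|w|+|\dot w|\le C(\mu+e^{-T})$ on the whole arc.

Next put $v=x-p_k$. Multiplying its equation by $\dot p_k$ and integrating over the arc gives the exact identity

$$\big[\dot p_k\dot v-\ddot p_kv\big]_{t_k}^{t_{k+1}}+\int\dot p_k(6p_kv^2+2v^3)\,dt=\mu\int\dot p_kx_\tau\,dt. \tag{11}$$

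Insert $v=p_{k+1}+w$ and $p(u)=2e^{-|u|}+O(e^{-3|u|})$. With the sign convention of (2), and up to $O(\mu^2+e^{-2T})$, the contributions on the left are as follows.

- The lower endpoint gives $1-|x(t_k)|$.
- The upper endpoint gives $\pm2e^{-T}$.
- The term $2\int\dot p_kp_{k+1}^3$ gives $\pm4e^{-T}\int_0^\infty e^up(u)^3du=\pm6e^{-T}$.
- The term $6\int\dot p_kp_kp_{k+1}^2$ gives $-96Te^{-2T}$.

The integrals containing $w$ are within the error. Writing $W_k=\pm8e^{-T_k}-96T_ke^{-2T_k}$, we obtain

$$W_k-(|x(t_k)|-1)=\mu\int_{t_k}^{t_{k+1}}\dot p_kx_\tau\,dt+O(\mu^2+e^{-2T_k}). \tag{12}$$

Since $E(t_k)=|x(t_k)|-1+O(\mu^2)$, this proves $e^{-T_k}=O(\mu)$ and (9). Adding the mirror-image identity on the preceding arc eliminates $x(t_k)$:

$$W_k-W_{k-1}=\mu\int_{t_{k-1}}^{t_{k+1}}\dot p_kx_\tau\,dt+O(\mu^2). \tag{13}$$

In this integral we replace $x$ by $\sum_jp_j$, freeze the delay at $\tau=\tau(t_k)$, and extend the range to $\mathbb R$. These steps change it by $O(\mu)$, $O(\varepsilon)$ and $O(\mu)$, respectively. We then use $\int\dot p(u)p(u+s)\,du=-2\chi'(s)$, together with $\chi'(s)=-2se^{-s}+O(e^{-s})$ for large $s$. The pulses $j=k,\ k-1,\ k-2$ contribute

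$$-4\tau e^{-\tau},\qquad -2\varphi(Y_{k-1}),\qquad 4\tau e^{-\tau}Y_{k-1}Y_{k-2},$$

up to $O(\mu+\delta)$. All other pulses together contribute $O(\mu)$.

Finally, $e^\tau W_j/8=Y_j-12\tau e^{-\tau}Y_j^2+O(\mu+\delta)$ for $j=k-1,k$. Multiplying (13) by $e^\tau/8$ and shifting the index proves (10). ∎

We say that a trajectory **tips** at the end of the first arc with $|Y_k|\ge2$. We denote the delay at that moment by $\tau_{cr}$ and the sign of $Y_k$ by $\sigma$.

Tipping is irreversible. By (9), we can choose $M>C_1$ so large that $\sigma E=M\mu$ forces $\sigma Y_k\ge2$. By (10), an arc with $\sigma Y_k\ge2$ that meets the layer $|E|\le M\mu$ is followed by an arc with $\sigma Y_{k+1}\ge2$. A tipped trajectory can therefore leave the layer only on side $\sigma$, and it can re-enter only on such an arc.

On these arcs $e^{-T_k/2}\gg\mu$, so (9) identifies the two destinations. If $\sigma=-$, then $x$ never vanishes again, and the trajectory is **confined to one well**. If $\sigma=+$, then $\dot x$ never again vanishes in $|x|\le1/2$, and the trajectory has joined the **outer motion** across both wells.

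A small deterministic error could still bias the statistics, so we also need a derivative estimate. Write $\partial=\partial_\xi$, and restrict $\xi$ to a compact subset of $(-1,1)\setminus\{0\}$.

**Lemma 3.** *We have $Y_0=\xi+O(D)$ and $\partial Y_0=1+O(D)$. If $k=O(N)$, and $|Y_j|\le2$ and $T_j\le2\tau_c$ for $0\le j\le k+1$, then*

$$|\partial Y_{k+1}-F'(Y_k)\,\partial Y_k|\le CD\sum_{j=0}^{k+1}\Big|\frac{\partial Y_j}{Y_j}\Big|. \tag{14}$$

*Proof.* The $t_j$ are simple zeros of $\dot x$, so they are $C^1$ in $\xi$. Let $A=1+\max_{j\le k+2}|\partial t_j|$ and $Lv=\ddot v-(1-6x^2)v$. On every arc,

$$\|v\|_\infty\le C\big(\|Lv\|_\infty+|\dot v(t_j)|+|\dot v(t_{j+1})|\big). \tag{15}$$

Indeed, suppose this fails along a sequence $\mu\to0$ with $\|v\|_\infty=1$. By the maximum principle, $|v|$ is of order one within distance $3$ of an end. A subsequence then converges to a nonzero bounded solution of $\ddot v=(1-6p^2)v$ on a half-line, with $\dot v(0)=0$. This is impossible, since the bounded solutions are multiples of $\dot p$ and $\ddot p(0)=-1$.

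Apply (15) to $\partial w=\partial x+\dot p_j\,\partial t_j+\dot p_{j+1}\,\partial t_{j+1}$. We have $L\,\partial x=\mu(\partial x)_\tau$ and $L\dot p_j=6(x^2-p_j^2)\dot p_j=O(\mu)$, and likewise for $\dot p_{j+1}$. Differentiating $\dot x(t_j)=0$ shows that $\partial\dot w=O(\mu A)$ at the ends of the arc. Also, $\sup|\partial x|\le CA+\sup|\partial w|$. Taking the supremum over the arcs gives $\partial w=O(\mu A)$.

Now differentiate the exact identities (11). Every remainder in the proof of Lemma 2 is an integral or endpoint value of products of pulses, their exponential tails and $w$. Differentiation multiplies the bound for each such factor by at most $CA$. The same holds for the error made in freezing the delay, whose integrand is $O(\varepsilon|t-t_k|\,|p_k|)$.

The second term of (10) and its remainder thus have derivative $O((\nu+\delta)A)=O(DA)$. Since $K-K_c=O(D)$ and $y\varphi'(y)$ is bounded, replacing $F_K$ by $F$ also costs $O(DA)$.

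By (2), $(1-\varepsilon)\partial t_{j+1}-\partial t_j=-\partial Y_j/Y_j$. As $\varepsilon N\to0$, this gives $A\le C(1+\sum|\partial Y_j/Y_j|)$. On the first arc, (12) has no earlier pulse, and $|x(0)|-1=8e^{-\tau_c}\xi$. The same estimates then give the statements about $Y_0$. The term $j=0$ now absorbs the constant in the bound for $A$, which proves (14). ∎

## 4. Random tipping

Let $z_1>z_2>z_3$ be the three solutions of $F(z)=c$ in $[-1,1]$. They determine the absolute constants

$$a_j=\frac43\sqrt{\frac{2(1+c)}{F''(c)}}\;\frac{h(z_j)}{|F'(z_j)|}>0,\qquad b_j=12(1-c)-\frac{2K_c}{\Lambda}-\frac{2K_c(1-cz_j)}{1+c}. \tag{16}$$

With $v_+=\max(v,0)$, define

$$H_\pm(s)=\sum_{j=1}^3a_j\,(s\pm\rho b_j)_+^{3/2}. \tag{17}$$

These functions describe six openings, located to order $\nu$ at $\tau=\tau_c\mp\nu b_j$. The first to appear leads outwards, because

$$b_1>b_2>b_3,\qquad b_1+b_3>0. \tag{18}$$

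To check this, write $b_j=b_0+2K_ccz_j/(1+c)$. The bounds $c<1/6$ and $K_c<3.81$ give $b_0>10-3.36-6.54>0$. Moreover $z_1>-z_3$, since $F$ increases on $(c,1)$ and $F(-z_3)=-c<F(z_1)$.

**Theorem.** *Consider equation (1) with the ramp (6) and the ensemble (8), where $s_0\le-\rho b_1$. In the limit (7), for every real $s$,*

$$P\big(\sigma=\pm,\ \tau_{cr}\le\tau_c+s\,(\varepsilon\tau_c)^{2/3}\big)\longrightarrow\int_{-\infty}^sH_\pm'(v)\,e^{-H_+(v)-H_-(v)}\,dv. \tag{19}$$

*The limit does not depend on the density of $\xi$, the profile $\psi$ or $s_0$. The two wells are equally likely.*

*Proof.* The last statement follows from the symmetry $x\to-x$. By approximation in $L^1$, we may take $\xi$ uniform, with density $f$, on a compact interval in $(-1,1)\setminus\{0\}$. We follow $n\le RN$ pulses, with $R$ large and fixed, and we also fix a small $r>0$. Constants may depend on $r$ unless we say otherwise.

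*Step 1: stopping rule.* Put $\kappa=D/\sqrt{\tau_c}$, so that $\mu+\delta\ll\kappa\ll D$. Let $d_k=\big||Y_k|-c\big|$. We stop following a trajectory at the first $k$ for which one of these holds:

- (a) $|F(Y_k)|\le1/(N\tau_c)$;
- (b) $d_k\le r/N$;
- (c) $|Y_{k-1}|>1/2$ and $|Y_k|\ge1-\kappa$.

Let $\Omega_n$ be the set of $\xi$ not stopped at any $k<n$. By induction with (10), on $\Omega_n$ we have, for $k\le n$,

$$\frac1{2N\tau_c}\le|Y_k|\le1+O(D),\qquad T_k\le2\tau_c,\qquad \tau(t_{k+1})=\tau_c+O(D),$$

and $Y_{k+1}=F(Y_k)+O(D)$ for $k<n$. The upper bound on $|Y_k|$ holds because (c) stops a trajectory at its second consecutive value outside $[-1,1]$.

*Step 2: expansion.* Choose $C_0$ with $Y_k^2\le1+C_0D$ and $|Y_{k+1}^2-F(Y_k)^2|\le C_0D$. Define

$$q(y)=\sqrt{1-y^2+3C_0D},\qquad g_k=\frac{q(Y_{k+1})}{q(Y_k)\,|F'(Y_k)|}.$$

For $|Y_k|\ge3/4$, Lemma 1 and $F'\ge1.6$ give $g_k^2\le\max(\vartheta^2,2/1.6^2)<1$. Elsewhere $g_k^2\le\vartheta^2+CD/d_k^2$. So $g_k$ is always bounded, and it is uniformly below one unless $d_k<N^{-1/2}$.

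Each such exceptional visit is followed by a stay near $\pm1$ whose length tends to infinity. Hence, for some $\theta<1$, a product of $l$ consecutive $g_k$ is at most $C\theta^l$. This remains true if one factor is omitted.

We claim that on $\Omega_{n+1}$ we have $\partial Y_{n+1}=(1+\eta_n)F'(Y_n)\,\partial Y_n$, where

$$|\eta_n|\le CD\left[\frac1{|F(Y_n)|}+\frac{(N\tau_c)^{1/2}}{q(Y_n)\,|Y_n|^{1/2}\,|F'(Y_n)|}\right]\le N^{-1/4}. \tag{20}$$

Assume this for earlier indices. After increasing $\theta<1$, we get $|\partial Y_j|/q(Y_j)\le C\theta^{n-j}|\partial Y_n|/q(Y_n)$.

Near zero, $|F'(y)|\,|y/F(y)|^{1/2}\to\infty$. Thus $|\partial Y_k|/|Y_k|^{1/2}$ at least doubles at each step that starts in a small fixed neighbourhood of zero. We use this from time $j$ until the trajectory first leaves that neighbourhood, and the previous bound afterwards. Since $|Y_j|\ge1/(2N\tau_c)$, summing over $j$ gives

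$$\sum_{j\le n}\Big|\frac{\partial Y_j}{Y_j}\Big|\le\frac{C(N\tau_c)^{1/2}\,|\partial Y_n|}{q(Y_n)\,|Y_n|^{1/2}}.$$

Insert this in (14) and absorb the term $j=n+1$, whose coefficient is $O(\tau_c/N)$. This yields the first inequality in (20). The factors $q$, $|y|^{1/2}$ and $|F'|$ become small at different points, and each is at least $1/(CN)$. Together with $N\ge\tau_c^3$, this gives the second inequality.

In particular, $Y_0,\dots,Y_n$ are strictly monotone on each component of $\Omega_n$.

*Step 3: regularity of the ensemble.* On $\Omega_n$ define an auxiliary measure $dP_n=\Psi_n\,dP$, where $\Psi_n=|\partial Y_0|\prod_{k<n}(1+\eta_k)$. Let $m_n$ be its mass.

For a component $I$ of $\Omega_n$, let $u_I$ be $f\,q(Y_0)\prod_{k<n}g_k$, regarded as a function of $y=Y_n$ and extended by zero. Under $P_n$, the density of $Y_n$ is $u_n/q$, where $u_n=\sum_Iu_I$. We show that $V_n=\sum_I\operatorname{Var}u_I$ stays bounded.

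First, each $g_k$ has uniformly bounded variation on a component. With $y=Y_k$,

$$\frac{d\ln g_k}{dy}=\frac y{q(y)^2}-\frac{F''}{F'}-\frac{Y_{k+1}F'\,(1+\eta_k)}{q(Y_{k+1})^2}.$$

This is bounded except near $0$, $\pm c$ and $\pm1$.

- Near $0$, we have $|dg_k/dy|\le C/(|y|\ln^2|y|)$.
- Near $\pm c$, the quantity $q(Y_{k+1})^2=F''(c)d_k^2+O(d_k^3+D)$ is comparable to $d_k^2$. The poles cancel, leaving $O(1+|\eta_k|/d_k+D/d_k^3)$.
- Near $\pm1$, the quantity $q(Y_{k+1})^2=\Lambda q^2+O(q^4+D)$ is comparable to $q^2=q(y)^2$. The poles again cancel, leaving $O(1+|\eta_k|/q^2+D/q^4)$.

All three expressions have bounded integrals, because $d_k\ge r/N$ and $q^2\ge2C_0D$. By the product rule, $G=g_n\cdots g_{n+l-1}$ has supremum and variation at most $Cl\theta^l$ on each component of $\Omega_{n+l}$.

Fix $l$ and divide the $y$-axis into intervals $J$ of equal, sufficiently short length, depending on $l$ but not on $\mu$. Then, for small $\mu$, the set $I\cap Y_n^{-1}(J)\cap\Omega_{n+l}$ has at most two components. Indeed, a short interval can split only near a zero or a critical point of $F$. For the rest of the $l$ steps, its two pieces stay on one side of $0$ or near $\pm1$, where the stopping rule can only trim their ends.

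On each piece, the variation of $u_IG$, including the jumps at the ends, is at most

$$Cl\theta^l\Big(\operatorname{Var}_Ju_I+\sup_Ju_I\Big)\le Cl\theta^l\Big(2\operatorname{Var}_Ju_I+\frac1{|J|}\int_Ju_I\Big).$$

Summing gives a Lasota–Yorke inequality, with $C$ independent of $l$:

$$V_{n+l}\le Cl\theta^lV_n+C_l\,m_n. \tag{21}$$

Integrating (20) against $u_n/q\le V_n/q$ gives

$$\int_{\Omega_{n+1}}|\eta_n|\,dP_n\le CV_nN^{-3/2}\tau_c^{1/2}\ln N=o(1/N)\,V_n.$$

Thus $m_{n+1}\le m_n+o(1/N)V_n$. Choosing $l$ with $Cl\theta^l<1/2$ in (21), induction gives $m_n\le2$ and $V_n\le C$. It follows that

$$\int\max_{n:\,\xi\in\Omega_n}|\Psi_n-1|\,dP\le o(1)+\sum_{n\le RN}\int_{\Omega_{n+1}}|\eta_n|\,dP_n\longrightarrow0. \tag{22}$$

We may therefore compute the probabilities of disjoint stopping events with the measures $P_n$. The density bound also gives $m_{n+1}-m_n=O(1/N)$.

*Step 4: loss of memory.* Fix $\sigma=\pm$ and $j$, and let $|y+\sigma c|\le N^{-1/2}$. We claim that the part of the density of $Y_n$ at $y$ coming from $Y_{n-1}$ near $-\sigma z_j$ is

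$$\frac{h(z_j)}{|F'(z_j)|}\,m_n+o(1) \tag{23}$$

as $n\to\infty$ and $\mu\to0$, uniformly for $n\le RN$.

Fix $l$, and consider the finitely many points $z$ with $F^{l-1}(z)=-\sigma z_j$. Before reaching $-\sigma c$, their orbits avoid $\pm1$ and the zeros and critical points of $F$, since all of those map to fixed points. Choose small disjoint neighbourhoods $O_z$. For small $\mu$, every contributing trajectory has $Y_{n-l}=z+o(1)$ for one such $z$. No trajectory with $Y_{n-l}\in O_z$ is stopped during these $l$ steps.

If the image $Y_{n-l}(I)$ of a component of $\Omega_{n-l}$ covers $O_z$, it supplies exactly one preimage of $y$ there. Otherwise it supplies at most one, and $u_I$ vanishes somewhere in $O_z$. In both cases, its contribution to $u_n(y)$ differs from $u_I(z)\prod_{i<l}g(F^iz)$ by at most

$$(\vartheta^l+o(1))\operatorname{Var}_{O_z}u_I+o(1)\sup u_I.$$

Summing over $I$ and $z$ gives $g(z_j)\,\mathcal L^{l-1}u_{n-l}(-\sigma z_j)+O(\vartheta^l)+o(1)$. Moreover, $\int_{-1}^1u_{n-l}\,dz/\sqrt{1-z^2}=m_n+o(1)$. Applying (5), dividing by $q(y)$ and letting $l\to\infty$ proves (23).

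*Step 5: the exit condition.* Suppose that (c) stops a trajectory at index $n+2$, with $Y_{n+2}$ near $\sigma$. Then $Y_{n+1}=\sigma+O(D)$, so either $Y_n=\sigma+O(D)$ or $Y_n=-\sigma c+O(1/N)$.

In the first case $\sigma Y_{n+1}<1-\kappa$, and (10) gives $\sigma Y_{n+2}-1=\Lambda(\sigma Y_{n+1}-1)+o(\kappa)<-\kappa$. This is a contradiction. So the second case holds and, for $n\ge1$, we have $Y_{n-1}=-\sigma z_j+o(1)$ for some $j$.

For any such visit, use $K_c\varphi(c)=1+c$ and apply (10) twice, with $\tau=\tau(t_{n+1})$:

$$\sigma Y_{n+1}-1=(1+c)(\tau-\tau_c)-\tfrac12F''(c)d_n^2+\sigma\nu\big[12(1-c^2)-2K_c(1-cz_j)\big]+o(D),$$

$$\sigma Y_{n+2}-1=\Lambda(\sigma Y_{n+1}-1)-2\sigma\nu K_c(1+c)+o(D).$$

By (16), these combine into

$$\sigma Y_{n+2}-1=\Lambda\Big[(1+c)(\tau-\tau_c+\sigma\nu b_j)-\tfrac12F''(c)d_n^2\Big]+o(D). \tag{24}$$

If this exceeds $\kappa$, the trajectory tips with sign $\sigma$. To see this, put $\zeta_i=\sigma Y_i-1$. On $[1,2]$, the function $-\varphi(y)$ is at least a positive multiple of $y-1$. So for $\kappa\le\zeta_i\le1$, equation (10) gives, with some $\lambda>1$,

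$$\zeta_{i+1}\ge\lambda\zeta_i-C\nu\big(|\zeta_{i+1}|+|\zeta_i|+|\zeta_{i-1}|\big)-o(\kappa).$$

Since $\zeta_{n+1}=O(D)$, the $\zeta_i$ grow geometrically from $i=n+2$ onwards. Tipping follows within $O(\ln N)$ pulses, during which the delay changes by $o(D)$.

*Step 6: balance of mass.* Put $s_n=s_0+n/N$. Summing the lengths of the arcs gives, on $\Omega_n$,

$$\frac{\tau(t_{n+1})-\tau_c}{D}=s_n+\frac1{N\tau_c}\sum_{k\le n}\ln\frac1{|Y_k|}+o(1).$$

The middle term is always at least $-o(1)$. Moreover, $\int\big|\ln|Y_k|\big|\,dP_k\le C$. By Markov's inequality and (22), that term is $o(1)$ for all $n$ at once, outside a set $Z$ of probability $o(1)$.

Outside $Z$, equation (24) shows that the exiting visits of type $(\sigma,j)$ are those with

$$\tfrac12F''(c)\,d_n^2\le(1+c)\,D\,(s_n+\sigma\rho b_j). \tag{25}$$

The exceptions are the visits removed by (b) and a set of $Y_n$ of length $o(1/N)$. The latter set includes the undecided cases $|\zeta_{n+2}|\le\kappa$.

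Inside $Z$, the opening can only be larger than (25), up to $o(1/N)$. Since a trajectory is stopped only once, the discrepancies due to $Z$ add up to $o(1)$ over all $n$.

Multiply the length of the interval (25) by the density (23) and sum over $j$. The result is $N^{-1}[H_\sigma'(s_n)m_n+o(1)]$. Rule (a) removes $O(1/(N\tau_c))$ per step. By (23), rule (b) removes $(O(r)+o(1))/N$, where the constant in $O(r)$ is independent of $r$. Therefore

$$m_{n+1}-m_n=-\frac1N\Big[(H_+'+H_-')(s_n)\,m_n+O(r)\Big]+e_n,\qquad \sum_{n\le RN}|e_n|\to0.$$

We have $m_0\to1$, and $H_\pm(s_0)=0$ by (18). The discrete Gronwall inequality gives $m_n=e^{-H_+(s_n)-H_-(s_n)}+O(r)+o(1)$. Summing the exits of each sign up to $s_n=s$ gives (19) with an error $O(r)+o(1)$. Letting $\mu\to0$ and then $r\to0$ completes the proof. ∎

The theorem applies to a uniform density on any interval of $\xi$. Thus every such interval, however short, is asymptotically divided between the outer motion and the wells in the same proportions. This is a precise counterpart of the intermingled basins seen in [10].

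The limiting probability of falling into a well is

$$P_w(\rho)=\int_{\mathbb R}H_-'\,e^{-H_+-H_-}\,ds.$$

For $\rho=0$ the two hazards coincide. The outer motion and the two wells then have probabilities $1/2$, $1/4$ and $1/4$.

For large $\rho$, note that $H_-$ vanishes up to $s=\rho b_3$. Hence

$$(1-e^{-a_3})\,e^{-H_+(\rho b_3+1)}\le P_w\le e^{-H_+(\rho b_3)}.$$

Writing $\varepsilon_*/\varepsilon$ for its limit $\rho^{3/2}$, we conclude that

$$\ln P_w=-B\,\frac{\varepsilon_*}{\varepsilon}+O\Big(\sqrt{\varepsilon_*/\varepsilon}\Big),\qquad B=\sum_ja_j(b_j+b_3)_+^{3/2}. \tag{26}$$

The constant $B$ is positive by (18). A slow ramp drains the ensemble outwards before any opening to the wells exists.

## 5. Scaling laws

The distribution of $\tau_{cr}$ simplifies on both sides of the crossover rate $\varepsilon_*$. We denote medians by a tilde.

For $\varepsilon\gg\varepsilon_*$ we have $\rho=0$. With $a=a_1+a_2+a_3$, the theorem gives

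$$P(\tau_{cr}>\tau_c+sD)\to e^{-2as_+^{3/2}},\qquad \tilde\tau_{cr}-\tau_c\sim\Big(\frac{\ln2}{2a}\,\varepsilon\tau_c\Big)^{2/3}. \tag{27}$$

This is a Weibull law of shape $3/2$, and it is the same for every destination.

For slow ramps we let $\rho\to\infty$ in the limit law, and the destinations behave differently. Put $s=-\rho b_1+v$. For bounded $v$ and large $\rho$, (18) gives $H_+=a_1v_+^{3/2}$ and $H_-=0$. The outward exits thus keep a Weibull law, with

$$\text{outer motion:}\qquad \tilde\tau_{cr}\simeq\tau_c-b_1\nu+\Big(\frac{\ln2}{a_1}\,\varepsilon\tau_c\Big)^{2/3}. \tag{28}$$

For the wells, put

$$s=\rho b_3+\frac{v}{B_1\sqrt\rho},\qquad B_1=\frac32\sum_ja_j(b_j+b_3)_+^{1/2}>0.$$

For fixed $v>0$, we have $H_-(s)\to0$, and $H_-'(s)=\frac32a_3(s-\rho b_3)^{1/2}$ once $\rho$ is large. For all $v>0$, $H_-'(s)$ is at most $\frac32a(s-\rho b_3)^{1/2}$. The difference $H_+(s)-H_+(\rho b_3)$ tends to $v$, and is at least $v$ by convexity. By dominated convergence, the density of $v$ conditioned on reaching a well tends to

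$$\frac{v^{1/2}e^{-v}}{\Gamma(3/2)}. \tag{29}$$

This is a gamma law of shape $3/2$. If $\tilde v$ is its median, then

$$\text{wells:}\qquad \tilde\tau_{cr}\simeq\tau_c+b_3\nu+\frac{\tilde v}{B_1\sqrt\nu}\,\varepsilon\tau_c. \tag{30}$$

So trajectories bound for the wells tip later, and within a narrower range, than those bound outwards. Both features were observed in [10]. However, (28) and (30) have different offsets, and their exponents are $2/3$ and $1$. In this regime, power laws with one common offset, as used in [10], do not describe the two medians.

## 6. Lifetime of the chaotic transient

The motion before tipping depends sensitively on the history. By Step 2, outside a set of arbitrarily small probability, $|\partial_\xi Y_n|\ge\theta^{-n}/(CN)$ until the last $O(\ln N)$ pulses.

The duration of this chaotic transient is $t_{tr}=(\tau_{cr}-\tau_0)/\varepsilon$. The theorem therefore gives the whole survival curve:

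$$P\big(t_{tr}>v\,\tau_c^{2/3}\varepsilon^{-1/3}\big)\longrightarrow\exp\big[-H_+(s_0+v)-H_-(s_0+v)\big],\qquad v\ge0. \tag{31}$$

For every $\rho$, the logarithm of the right side is asymptotic to $-2av^{3/2}$. The corresponding power is $1$ for a gamma law and $2$ for a normal law. The limiting lifetime distribution of the full ensemble thus belongs to neither family. The gamma law (29) arises from conditioning on an exit that opens late, while the other exit is already draining the ensemble at a nearly constant rate.

The simulations in [10] use $\mu=0.3$, which is not asymptotically small, so only a qualitative comparison is justified. Formula (4) gives $\tau_c\approx3.9$, against the reported $3.6$. Their table gives total well probabilities of $29.70$, $25.52$, $19.98$, $11.42$ and $0.95$ per cent at $10^3\varepsilon=10,7,5,3,1$. The successive slopes of $\ln P_w$ against $1/\varepsilon$ are $-0.0035$, $-0.0043$, $-0.0042$ and $-0.0037$. Their near constancy agrees with the form of (26), although we do not claim to predict their value.

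## 7. Conclusions

We have proved a joint limit law for the time and destination of tipping in the Duffing oscillator with a drifting delay. The intervals between pulses obey an explicit map with a crisis at $\tau_c=\ln(4K_c/\mu)$. The first correction to this map splits the crisis into six thresholds, and the earliest one leads outwards. This one mechanism determines the rate dependence of the tipping probability, the scaling of the medians, and the conditions under which Weibull or gamma statistics appear.

The theorem is asymptotic in the feedback strength. It concerns histories near a pulse and ramps that start within $O((\varepsilon\tau_c)^{2/3})$ of the crisis. In the slow-ramp formulas, $\mu\to0$ is taken before $\varepsilon_*/\varepsilon\to\infty$. We have shown that the three destinations are never abandoned, but we have not classified the attractors inside them. Treating feedback as strong as in [10], or ramps that begin far below the crisis, would require further estimates.

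## References

[1] Neishtadt A I 1987 *Differ. Equ.* **23** 1385

[2] Ashwin P, Wieczorek S, Vitolo R and Cox P 2012 *Phil. Trans. R. Soc. A* **370** 1166

[3] Cantisán J, Yanchuk S, Seoane J M, Sanjuán M A F and Kurths J 2023 *Phys. Rev. E* **108** 024203

[4] Maslennikov O V and Nekorkin V I 2013 *Chaos* **23** 023129

[5] Cantisán J, Seoane J M and Sanjuán M A F, Transient dynamics of the Lorenz system with a parameter drift, arXiv:2009.11017

[6] Kaszás B, Feudel U and Tél T 2016 *Phys. Rev. E* **94** 062221

[7] Ashwin P, Newman J and Römer R, Contrasting chaotic and stochastic forcing: tipping windows and attractor crises, arXiv:2405.11680

[8] Olmi S and Politi A, Crisis in time-dependent dynamical systems, arXiv:2503.13152

[9] Grebogi C, Ott E and Yorke J A 1983 *Physica D* **7** 181

[10] Cantisán J, Seoane J M and Sanjuán M A F 2021 Transient chaos in time-delayed systems subjected to parameter drift *J. Phys. Complex.* **2** 025001

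[11] Fiedler B, López Nieto A, Rand R H, Sah S M, Schneider I and de Wolff B, Coexistence of infinitely many large, stable, rapidly oscillating periodic solutions in time-delayed Duffing oscillators, arXiv:1906.06602

[12] Elphick C, Meron E and Spiegel E A 1990 *SIAM J. Appl. Math.* **50** 490

[13] Lin X-B 1990 *Proc. R. Soc. Edinburgh A* **116** 295

[14] Klinshov V, Lücken L, Shchapin D, Nekorkin V and Yanchuk S, Emergence and combinatorial accumulation of jittering regimes in spiking oscillators with delayed feedback, arXiv:1512.03567

[15] Rychlik M 1983 Bounded variation and invariant measures *Studia Math.* **76** 69

[16] Keller G and Liverani C 2009 *J. Stat. Phys.* **135** 519

[17] Geiger B and Ott W, Nonstationary open dynamical systems, arXiv:1808.05315

[18] Chernov N and Dolgopyat D 2009 Brownian Brownian motion I *Mem. Amer. Math. Soc.* **198** no 927
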